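\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Three-colored cliques in triple systems: a one-step proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mubayi and Suk showed that for $q\ge 9$, the triples of a set of size $2^{n^{2+cq}}$ can be $q$-colored so that every $n$-element subset receives at least three colors, where $c>0$ is an absolute constant. Their proof iterates a stepping-up construction, spending six colors in each round. We give a simpler proof that uses the construction only once, and takes the dependence on $q$ from the classical lower bound for multicolor Ramsey numbers of graphs. The proof covers the whole range $n>q\ge 9$. For large $n$, it shows that seven colors suffice.
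\end{abstract}

\section{Introduction}

Write $r_k(n;q)$ for the least $N$ such that every $q$-coloring of the $k$-subsets of an $N$-element set has a monochromatic set of size $n$. Classical results of Erd\H os, Hajnal and Rado \cite{ER,EHR} give
$$2^{\Omega(n^2)}\le r_3(n;2)\le 2^{2^{O(n)}},$$
and Erd\H os conjectured that the growth is double exponential. With four colors this is a theorem, proved by the stepping-up construction of Erd\H os and Hajnal (see \cite{GRS}).

The construction does much less well if every clique is required to have three colors rather than two. Let $f(n;q,t)$ be the largest $N$ for which the triples of an $N$-element set can be colored with at most $q$ colors so that at least $t$ colors occur in every $n$-element subset. The following question comes from \cite{CFR}.

\begin{problem}[Conlon--Fox--R\"odl]
Does $f(n;q,3)\ge 2^{2^{\Omega(n)}}$ hold for some fixed $q$?
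\end{problem}

A random coloring gives $f(n;q,3)\ge 2^{\Omega(n^2)}$. Mubayi and Suk \cite{MS} were the first to raise the exponent, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Mubayi--Suk]\label{main}
For some absolute constant $c>0$, the inequality
$$f(n;q,3)\ge 2^{n^{2+cq}}$$
holds whenever $n>q\ge 9$.
\end{theorem}

The proof in \cite{MS} is an induction on $q$, based on the recursion
$$f(n;q,3)\ge f(\lfloor n/\log n\rfloor;q-6,3)^{n^{1/4}/2}.$$
Each round loses a logarithmic factor in $n$, so the argument as written needs $n$ to be large in terms of $q$; the theorem is also quoted for large $n$ in \cite{DGHY}. We replace the induction by a direct comparison with Ramsey numbers of graphs, which yields Theorem \ref{main} in its entire stated range.

\begin{theorem}\label{step}
Let $\ell,m\ge 2$ and $n$ be integers with $n>\binom{2m}{m}$ and $n\ge 4m+2$, and put $M=r_2(m+1;\ell)-1$. Then
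$$f(n;2\ell+3,3)>2^{Mn^2/(4m^2)}.$$
\end{theorem}

The rule by which we color triples is that of Mubayi and Suk: the vertices are words over a large alphabet, and the color of a triple is read from a coloring of pairs of coordinates or from a coloring of triples of digits. They require every set of about $\log n$ coordinates to have three colors. Our observation is that it is enough to forbid \emph{monochromatic} sets of coordinates. This weaker property is preserved by products, so all the additional colors can be spent on the coordinates at once. We analyze the coloring through its associated tree, a standard view of stepping-up (see \cite{DGHY,HNWY}). Our count of left and right turns is in the style of Erd\H os and Szekeres \cite{ES}, and related counts for such trees appear in \cite{HNWY}.

Section \ref{inputs} supplies the two auxiliary colorings, and Section \ref{once} contains the proofs of Theorems \ref{step} and \ref{main}. We write $[N]=\{1,\ldots,N\}$ and $\log=\log_2$.

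\section{Coloring coordinates and digits}\label{inputs}

For the coordinates, three textbook facts about graphs are enough.

\begin{lemma}\label{pairs}
For all integers $m\ge2$ and $g\ge1$,
$$\textnormal{(i) } r_2(m+1;2)\le\binom{2m}{m},\qquad
\textnormal{(ii) } r_2(m+1;2g)>\lfloor 2^{(m+1)/2}\rfloor^{g},\qquad
\textnormal{(iii) } r_2(3;3)=17.$$
\end{lemma}

Part (i) is due to Erd\H os and Szekeres \cite{ES}, and (iii) to Greenwood and Gleason \cite{GG}. Part (ii) is the bound of Erd\H os \cite{E} when $g=1$, and follows in general from the usual product construction \cite{A,L}. Namely, given a 2-coloring $\phi$ of the pairs of a set $U$, color a pair $x,y\in U^g$ by $(i,\phi(x_i,y_i))$, where $i$ is the first index with $x_i\ne y_i$. A monochromatic subset of $U^g$ then projects injectively onto a monochromatic subset of $U$.

For the digits we use a random coloring.

\begin{lemma}\label{triples}
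For every integer $s\ge6$, there are an integer $B>2^{(2s-1)^2/16}$ and a 3-coloring $\psi$ of the triples of $[B]$ in which no $s$-set is monochromatic and every $(2s-2)$-set has all three colors.
\end{lemma}

The value of the constant in the exponent matters only for small $n$. To prove Theorem \ref{main} for large $n$, one can instead use the union bound $3\binom Bs(2/3)^{\binom s3}<1$, valid for $B=\lfloor2^{s^2/12}\rfloor$ and large $s$. To get the stated constant we use the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS}. It says that finitely many events $E_S$ can be avoided simultaneously if there are weights $x_S\in[0,1)$ with $\Pr(E_S)\le x_S\prod_{T\in N(S)}(1-x_T)$, where $E_S$ is mutually independent of the events $E_T$ with $T\notin N(S)\cup\{S\}$.

\begin{proof}[Proof of Lemma \ref{triples}]
Put $p=2s-2$ and $b=(2s-1)^2/16=(p+1)^2/16$, let $B=\lfloor2^b\rfloor+1$, and 3-color the triples of $[B]$ uniformly at random. For $|S|=s$, let $E_S$ be the event that $S$ is monochromatic, and set $x_S=3\cdot2^{-\frac32\binom s3}$. For $|S|=p$, let $E_S$ be the event that $S$ misses a color, and set $x_S=3\cdot2^{-\frac12\binom p3}$. In both cases
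$$\Pr(E_S)\le x_S\,(\sqrt8/3)^{\binom{|S|}3}.$$
A triple $e$ lies in at most $2^{b(j-3)}$ sets of size $j$. Since $s\ge6$ and $p\ge10$, this gives
$$\sum_{T\supset e}x_T\le 3\cdot2^{-(4s^2-5s+3)/16}+3\cdot2^{-(p^3-9p^2+23p+9)/48}<6\cdot2^{-7},$$
and hence $\prod_{T\supset e}(1-x_T)>61/64>\sqrt8/3$. Let $N(S)$ consist of the sets $T\neq S$ that share a triple with $S$. Multiplying the last inequality over all triples $e\subset S$ verifies the hypothesis of the Local Lemma.
\end{proof}

\section{Stepping up once}\label{once}

\begin{proof}[Proof of Theorem \ref{step}]
Let $s=\lceil(n-1)/m\rceil+1$. Since $m\ge2$ and $n\ge 4m+2$, we have
$$s\ge6,\qquad 2s-2\le m(s-2)+2\le n,\qquad s-\tfrac12\ge n/m.$$
Take $B$ and $\psi$ from Lemma \ref{triples}, and let $\phi$ be an $\ell$-coloring of the pairs of $[M]$ with no monochromatic set of size $m+1$. Our vertex set is $V=[B]^M$, so that $|V|>2^{Mn^2/(4m^2)}$.

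For $X\subset V$ with $|X|\ge2$, let $\delta(X)$ be the first coordinate at which the words of $X$ do not all agree. A triple $\{u,v,w\}$ with $\delta(\{u,v,w\})=i$ is colored as follows.
\begin{itemize}
\item If $u_i,v_i,w_i$ are distinct, it gets the \emph{digit color} $\psi(u_i,v_i,w_i)$.
\item Otherwise, name the words so that $u_i=v_i\ne w_i$, and let $j=\delta(\{u,v\})>i$. The triple gets the \emph{left color} $(L,\phi(i,j))$ if $u_i<w_i$, and the \emph{right color} $(R,\phi(i,j))$ if $u_i>w_i$.
\end{itemize}
This uses at most $2\ell+3$ colors. Suppose that some $n$-set $A\subset V$ has at most two of them.

Form a tree with root $A$ by splitting each node $X$ with $|X|\ge2$ into children according to the digit in coordinate $\delta(X)$. Order the children from left to right by that digit. The leaves are the $n$ singletons, and $\delta$ increases strictly along every path down from the root. The tree has two properties.

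\begin{description}
\item[Property I:] If a node $X$ has $d$ children, then every color of $\psi$ on the corresponding $d$ digits occurs in $A$. In particular, the tree is binary if $A$ has no digit color.

\item[Property II:] If an internal node $Y$ is contained in a child of $X$ other than the rightmost, then $(L,\phi(\delta(X),\delta(Y)))$ occurs in $A$. The same holds with ``leftmost'' and $R$.
\end{description}

\noindent For Property I, take words from three different children of $X$. For Property II, take $u,v$ from different children of $Y$, and $w$ from the rightmost (or leftmost) child of $X$. We now distinguish three cases.

\medskip

\noindent\emph{Case 1: $A$ has a left color and a right color.} Then it has no other color, so the tree is binary. Follow a path from the root to a leaf. By Property II, the values of $\delta$ at the nodes where it turns left form a monochromatic set under $\phi$. So the path turns left at most $m$ times, and likewise it turns right at most $m$ times. Extend its sequence of turns to a sequence with exactly $m$ turns of each kind. Different leaves give different sequences, since their paths diverge at some node. Thus $n\le\binom{2m}m$, a contradiction.

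\medskip

In the remaining cases we may assume by symmetry that $A$ has no right color. By Property II, only a leftmost child can then be internal. So the internal nodes form a chain $X_1\supset\cdots\supset X_h$, and every color of $\phi$ on the $h$-set $D=\{\delta(X_1),\ldots,\delta(X_h)\}$ gives a left color in $A$. If $X_i$ has $d_i$ children, then
$$n=1+\sum_{i=1}^h(d_i-1).$$

\noindent\emph{Case 2: $A$ has only left colors.} The tree is binary, so $|D|=n-1\ge\binom{2m}m$. As $\phi$ takes at most two values on $D$, Lemma \ref{pairs}(i) gives a monochromatic set of size $m+1$, contrary to the choice of $\phi$.

\medskip

\noindent\emph{Case 3: $A$ has a digit color.} If $h=1$, then $d_1=n\ge2s-2$, and Property I gives three digit colors. So $h\ge2$, and $A$ has exactly one left color and one digit color. Hence $D$ is monochromatic, which forces $h\le m$, and Property I forces $d_i\le s-1$ for all $i$. Therefore $n\le1+m(s-2)<n$, which is the final contradiction.
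\end{proof}

It remains to choose $\ell$ and $m$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\ge7$ and $n\ge16$, and put $g=\lfloor(q-3)/4\rfloor$. Apply Theorem \ref{step} with $\ell=2g$ and $m=\lfloor\frac12\log n\rfloor$; its hypotheses hold because $m\ge2$ and $n\ge4^m$. Lemma \ref{pairs}(ii) gives $M\ge\lfloor n^{1/4}\rfloor^g$, so
\begin{equation}\label{large}
\log f(n;q,3)>\frac{n^2}{\log^2n}\,\lfloor n^{1/4}\rfloor^{g}.
\end{equation}
There is an absolute constant $n_0\ge16$ such that $\lfloor n^{1/4}\rfloor\ge n^{1/5}\log^2n$ for all $n\ge n_0$. Since $g\ge q/10$, we obtain $f(n;q,3)>2^{n^{2+q/50}}$ for all $n\ge n_0$ and all $q\ge7$.

Only finitely many pairs $(n,q)$ with $9\le q<n<n_0$ are left. For these, apply Theorem \ref{step} with $\ell=3$ and $m=2$, which is allowed as $n\ge10$. Lemma \ref{pairs}(iii) gives $M=16=4m^2$, so
$$f(n;q,3)\ge f(n;9,3)>2^{n^2}.$$
This inequality is strict, so a sufficiently small $c\in(0,1/50]$ works for all of these pairs as well.
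\end{proof}

Inequality (\ref{large}) also improves the explicit exponent obtained in \cite{MS}, which has $\lfloor(q-3)/6\rfloor$ in place of $\lfloor(q-3)/4\rfloor$ below.

\begin{theorem}
If $q\ge7$ is fixed and $n\to\infty$, then
$$f(n;q,3)\ge2^{n^{2+\frac14\left\lfloor\frac{q-3}4\right\rfloor-o(1)}}.$$
\end{theorem}

\end{document}
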